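# Boltzmann equation and hydrodynamic modes of the Maxwell gas at short wavelengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linearized Boltzmann equation for Maxwell molecules, without angular cutoff and without truncating the moment hierarchy. We prove that the invariance equation of generalized hydrodynamics has an exact solution for every wave number $k$ outside a set of zero capacity, so that no critical wave number exists. We also determine the damping rate of the slowest mode as $k\to\infty$. It is asymptotic to $a_*k\sqrt{k_BT_0/m}$, where $a_*\approx2.15$ is the positive root of ${}_1F_1(-\tfrac14;1;a^2/2)=0$, whatever the density and the interaction strength. Consequently, at short wavelengths every invariant manifold loses its separation of time scales and moves away from local equilibrium.

## I. INTRODUCTION

The Chapman–Enskog expansion derives hydrodynamics from the Boltzmann equation at small Knudsen number, but its higher truncations can be unstable at short wavelengths [1]. The method of invariant manifolds [2] avoids the expansion. It looks for a family of distribution functions that is parameterized by density, velocity and temperature and is preserved by the kinetic equation.

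Colangeli, Kröger and Öttinger [3] applied this method to Maxwell molecules. They postulated the manifold and computed it numerically in a truncated basis. At each truncation order their modes extend to all wave numbers and the damping saturates. They remarked that the damping is unbounded without truncation, but gave no rate. They also argued that the manifold returns to the local Maxwellians as $k\to\infty$.

Rigorous perturbation theory constructs the five hydrodynamic modes at small $k$, with or without cutoff [4,5]. Kogelbauer and Karlin [6] turn these modes into an exact closure, provided the modes exist and their hydrodynamic moments are independent, which is guaranteed at small $k$. For the BGK model they showed that the modes disappear at critical wave numbers [7]. In a one-dimensional BGK model the dispersion relation continues analytically past that point, but no longer describes an eigenvalue [8]. Without cutoff, hypoelliptic and hypocoercive estimates [9,10] give a damping rate of at least order $k^{2s/(1+2s)}$ at large $k$, which is $k^{1/3}$ for Maxwell molecules. They control the evolution from early times, and leave the position of the eigenvalues open.

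Here we prove the existence postulated in [3] for almost every $k$. For the eigenvalues we replace $k^{1/3}$ by the sharp linear law, with its exact constant.

We work with Bobylev's Fourier representation [11] in Fock space (see also [12]). Stochastic representations of Maxwell collisions are classical [13]. We also borrow the fixed-point formula for traces of composition operators [14], the use of traces to detect complex eigenvalues [15], and the subharmonicity of spectral radii [16].

Section II sets up the eigenvalue problem. In Sec. III we solve the invariance equation and bound the damping of all modes. In Sec. IV we show that the bound is sharp and discuss its consequences. Section V concludes, and the appendices contain the estimates.

## II. EIGENVALUE PROBLEM FOR THE MAXWELL GAS

### A. The linearized Boltzmann equation

Velocities are measured in units of $\sqrt{k_BT_0/m}$, and $\mu(v)=(2\pi)^{-3/2}e^{-v^2/2}$. A perturbation $f\in L^2(\mu^{-1}dv)$ with wave vector $ke_\parallel$ obeys $\partial_tf=\Lambda f$, where $\Lambda=L-ikv_\parallel$. Write

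$$\varphi(\xi)=\int e^{-iv\cdot\xi}f\,dv=e^{-\xi\cdot\xi/2}h(\xi),\tag{1}$$

with the dot product bilinear on $\mathbb C^3$. The map $f\mapsto h$ is unitary onto the Fock space $\mathcal F$ of entire functions with $\|h\|^2=\pi^{-3}\int_{\mathbb C^3}|h|^2e^{-|\xi|^2}$. In this space $|h(\xi)|\le\|h\|e^{|\xi|^2/2}$, and $T_Ah=h\circ A$ is a contraction for every matrix with $\|A\|\le1$.

Bobylev's formula gives, for real $\xi$,

$$\Lambda=kD+L,\qquad D=\partial_\parallel-\xi_\parallel,\qquad Lh=\int_{S^2}b(\theta)\,[h(\xi^+)+h(\xi^-)-h(\xi)-h(0)]\,d\sigma.\tag{2}$$

Here $\xi^\pm=(\xi\pm|\xi|\sigma)/2$, and $\theta$ is the angle between $\sigma$ and $\xi$. Free flight is the unitary group $e^{\tau D}h=e^{-\tau\xi_\parallel-\tau^2/2}h(\xi+\tau e_\parallel)$.

We symmetrize the kernel so that $\theta\le\pi/2$, and assume throughout that

$$b(\theta)=\theta^{-2-2s}b_0(\theta),\qquad 0\le b_0\in C^1[0,\pi/2],\qquad b_0(0)>0,\qquad 0<s<\tfrac12.\tag{3}$$

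For the $r^{-4}$ potential, the unsymmetrized kernel [17] is smooth on $(0,\pi]$, and near $0$ it is $\theta^{-5/2}$ times a positive analytic function. Thus (3) holds with $s=1/4$.

The Burnett functions form an orthonormal basis of $\mathcal F$ made of homogeneous polynomials. On such a function, of degree $N$ and angular index $l$, the azimuthal average of $h(\xi^+)$ is multiplication by $\cos^N(\theta/2)P_l(\cos(\theta/2))$. For $h(\xi^-)$, sines replace the cosines [11,17]. Hence $L\le0$, and its kernel is

$$\mathcal H=\operatorname{span}\{1,\xi_1,\xi_2,\xi_3,\xi\cdot\xi\}.$$

This is the space of linearized local Maxwellians. We denote its orthogonal projector by $\Pi_{\mathcal H}$.

**Lemma 1.** *Let $G$ be diagonal in the Burnett basis, with real eigenvalues bounded above. The closure of $kD+G$, defined on polynomials, generates a semigroup whose Schatten norms satisfy*

$$\|e^{t(kD+G)}\|_p\le\|e^{tG}\|_p,\qquad p=1,2,\infty.$$

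*If $k_n\to k$, and $G_n\to G$ on polynomials with a common upper bound, the semigroups converge strongly.*

The proof is in Appendix A.

### B. Collisions as random linear maps

For a rotation $R$, put $R_\pm=(1\pm R)/2$ and $y=\|R_-\|$. Then

$$R_++R_-=1,\qquad R_+^{\mathsf T}R_++R_-^{\mathsf T}R_-=1,$$

and $\sigma=R\xi/|\xi|$ gives $\xi^\pm=R_\pm\xi$.

Let the axis of $R$ be uniformly distributed, and set $X=\sin^2(\theta/2)$ and $Y=y^2$. Then $X=Y(1-u^2)$ with $u$ uniform on $[0,1]$. Given $Y$, the variable $X$ therefore has density $1/(2\sqrt{Y(Y-X)})$, and the azimuth of $\sigma$ is uniform. Integration over the azimuth turns $d\sigma$ into $4\pi\,dX$, and

$$\int_X^{X_0}8\sqrt{\frac{Y}{X_0-Y}}\,\frac{dY}{2\sqrt{Y(Y-X)}}=4\pi .$$

So the density $8\sqrt{Y/(X_0-Y)}$ on $0<Y<X_0$, which has mass $4\pi X_0$, produces the measure $1_{X<X_0}d\sigma$ for every $\xi$.

Fix $\theta_1<\pi/2$ such that $b$ is positive and decreasing on $(0,\theta_1]$. Let $b_1=b\,1_{\theta<\theta_1}$ and $b_2=b-b_1$. Integrating the preceding construction against $-db_i(X_0)$ gives measures $w_i$ on rotations that produce $b_i\,d\sigma$. The measure $w_2$ is finite and signed. The measure $w_1$ is positive, has infinite mass, and satisfies

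$$w_1(y>\varepsilon)\le\int_{X_0>\varepsilon^2}4\pi X_0\,(-db_1)\le C\varepsilon^{-2s},\qquad\int y\,dw_1<\infty .\tag{4}$$

We can now write $L=P+K-\nu$, where $\nu=\int b_2\,d\sigma$ and

$$P=\int(T_{R_+}-1)\,dw_1,\qquad K=\int(T_{R_-}-T_0)\,dw_1+\int(T_{R_+}+T_{R_-}-T_0)\,dw_2 .\tag{5}$$

Both operators are diagonal in the Burnett basis. In degree $N$, the eigenvalues of $K$ are $O(\cos^N(\theta_1/2))$, and those of $P$ are at most $-\int b_1[1-\cos^N(\theta/2)]\,d\sigma\le-cN^s$. Hence

$$\operatorname{Tr}e^{tP}+\operatorname{Tr}e^{tL}\le Ct^{-3/s},\qquad0<t\le1.\tag{6}$$

By Lemma 1, $e^{t\Lambda}$ is trace class. The spectrum of $\Lambda$ thus consists of isolated eigenvalues of finite multiplicity. Since $\Lambda$ is not normal, this does not yet show that any eigenvalue exists.

Set $\Lambda_\lambda=kD+P+\lambda K$, so that $\Lambda=\Lambda_1-\nu$. Let $(t_j,R_j)$ be a Poisson process with intensity $dt\,dw_1$ on the time interval $(0,t)$. Consider the path that starts at $\xi$, moves with velocity $ke_\parallel$, and is multiplied by $R_{j+}$ at time $t_j$. By (4), $\sum y_j<\infty$ almost surely, so this path is the limit of the paths that omit jumps with $y_j\le\varepsilon$.

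Its endpoint is an affine function $\Phi(\xi)=A\xi+\Phi(0)$ with real coefficients. Let $d_j=R_{j-}\xi(t_j-)$ be the vector removed in the $j$th jump, and put $Q(\xi)=\sum d_j\cdot d_j$. Summing over jumps gives

$$\Phi(\xi)\cdot\Phi(\xi)-\xi\cdot\xi=2k\int_0^t\xi_\parallel(t')\,dt'-Q(\xi),\tag{7}$$

$$\sum_j|d_j(\xi)-d_j(\xi')|^2=|\xi-\xi'|^2-|A(\xi-\xi')|^2 .\tag{8}$$

By (8), a vector whose length is preserved by $A$ lies on every rotation axis. Therefore $\|A\|<1$ almost surely.

The semigroup of $\Lambda_0$ is an average over these paths:

$$e^{t\Lambda_0}=\mathbb E\,U,\qquad Uh(\xi)=e^{-k\int_0^t\xi_\parallel dt'}h(\Phi(\xi)).\tag{9}$$

By (7), $U$ acts on $\varphi$ as $\varphi\mapsto e^{-Q/2}\varphi\circ\Phi$. With small jumps omitted, (9) is the Dyson series and $U$ is a product of contractions of $\mathcal F$. Lemma 1 and dominated convergence give (9) in the limit, and Fatou's lemma gives $\|U\|\le1$.

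## III. THE INVARIANT MANIFOLD

The invariance equation of [3] asks for linear maps $\delta X:\mathcal H\to\mathcal H^\perp\cap\operatorname{Dom}\Lambda$ and $\mathbf M:\mathcal H\to\mathcal H$ such that

$$\Lambda(1+\delta X)=(1+\delta X)\mathbf M .\tag{10}$$

Equivalently, it asks for a $\Lambda$-invariant subspace $E$ that $\Pi_{\mathcal H}$ maps bijectively onto $\mathcal H$. The matrix $\mathbf M$ then defines exact, closed hydrodynamic equations.

**Theorem 1.** *Equation (10) has a solution for all small $k$, and for all $k>0$ outside a set of zero logarithmic capacity, hence of zero Lebesgue measure. The subspace $E$ can be taken to be a sum of generalized eigenspaces of $\Lambda$, invariant under rotations and reflections that fix $e_\parallel$.*

### A. Solving the invariance equation

We continue the solution analytically from small $k$. Since $D$ is not bounded relative to $L$, we first pass to a different function space.

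*Step 1: small $k$.* By Lemma 1, $e^\Lambda\to e^L$ strongly as $k\to0$, and $\|e^\Lambda\|_2\le\|e^L\|_2$. Together these imply convergence in Hilbert–Schmidt norm. So for small $k$, five eigenvalues of $e^\Lambda$ are near $1$, and the others have modulus at most $1-c$. The Riesz projector of the five tends to $\Pi_{\mathcal H}$, and its range solves (10).

*Step 2: a holomorphic compact family.* Put $\kappa=k^2$ and $\eta=\xi/k$. Let $\Omega$ be a bounded domain, with closure in $\operatorname{Re}\kappa>0$, that contains a real value covered by Step 1. Choose $\beta>\sup_\Omega|\kappa|$ so large that

$$c|\eta|^2\le W(\eta):=\tfrac12\operatorname{Re}(\kappa\,\eta\cdot\eta)+\beta|\operatorname{Im}\eta|^2\le C|\eta|^2\qquad(\kappa\in\Omega).\tag{11}$$

Note that $W(\eta)=W(R_+\eta)+W(R_-\eta)$.

Let $\mathcal X$ be the Banach space of entire functions with norm $\|\varphi\|_{\mathcal X}=\sup|\varphi(\eta)|e^{-\beta|\operatorname{Im}\eta|^2}$. Let $\mathcal X_0$ be the subspace on which this weighted modulus vanishes at infinity. In terms of $g=e^{\kappa\eta\cdot\eta/2}\varphi$, the norm is $\sup|g|e^{-W}$.

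Let $K(\kappa)$ act on $\varphi$ by applying (5) to $g$. The maps $T_{R_\pm}$ and $T_0$ have norm at most one. With $c_0=\sqrt{c/C}$, the function $z\mapsto g(zc_0R_-\eta/y)$ is bounded on the unit disc by $\|\varphi\|_{\mathcal X}e^{W(\eta)}$. Schwarz's lemma gives $\|T_{R_-}-T_0\|\le2y/c_0$. By (4), $K(\kappa)$ is uniformly bounded on $\mathcal X$.

Using paths of unit speed, define $V_t\varphi=\mathbb E[e^{-\kappa Q/2}\varphi\circ\Phi]$. Equation (8) gives $\sum|\operatorname{Im}d_j|^2=|\operatorname{Im}\eta|^2-|\operatorname{Im}\Phi(\eta)|^2$. Thus

$$|V_t\varphi(\eta)|e^{-\beta|\operatorname{Im}\eta|^2}\le\|\varphi\|_{\mathcal X}\,\mathbb E\,e^{-\sum W(d_j)}\le\|\varphi\|_{\mathcal X}\,\epsilon_t(|\eta|),\tag{12}$$

where $\epsilon_t\le1$, and $\epsilon_t(r)\to0$ as $r\to\infty$ for each $t>0$. The last assertion follows from (11) and dominated convergence, because (8) implies

$$\Big(\sum|d_j(\eta)|^2\Big)^{1/2}\ge(1-\|A\|^2)^{1/2}|\eta|-Q(0)^{1/2}.$$

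Now define, pointwise in $\eta$,

$$V(\kappa)=e^{-\nu}\sum_{n\ge0}\int_{t_0+\dots+t_n=1}V_{t_0}K(\kappa)V_{t_1}\cdots K(\kappa)V_{t_n}.$$

For $\|\varphi\|_{\mathcal X}\le1$, the weighted modulus of $V(\kappa)\varphi$ is at most $\epsilon_1(|\eta|)+C\int_0^1\epsilon_t(|\eta|)\,dt$, which tends to zero at infinity. By Montel's theorem, $V(\kappa)$ is a compact operator on $\mathcal X_0$. It is uniformly bounded and pointwise holomorphic in $\kappa$, so Cauchy's formula makes it holomorphic in norm.

*Step 3: return to Fock space.* For real $\kappa\in\Omega$, Eq. (1) with $\xi=k\eta$ embeds $\mathcal F$ continuously in $\mathcal X_0$. By (9) and the Dyson series, $V(\kappa)$ restricts to $e^\Lambda$.

The embedding is dense. To see this, let a bounded functional annihilate $p\,e^{-\kappa\eta\cdot\eta/2}$ for every polynomial $p$. Its value on $p\,e^{-z\eta\cdot\eta/2}$ is holomorphic in $z$ near $(0,2\beta)$, and all derivatives vanish at $z=\kappa$. So the value also vanishes at $z=\beta$. Multiplication by $e^{\beta\eta\cdot\eta/2}$ identifies $\mathcal X_0$ with the entire functions that are $o(e^{\beta|\eta|^2/2})$. Polynomials are dense there, as one sees by dilating and then truncating the Taylor series. Hence the functional is zero.

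For a nonzero eigenvalue, the Riesz projectors in the two spaces agree on $\mathcal F$. They have finite rank, so density makes their ranges equal. Thus $V(\kappa)$ and $e^\Lambda$ have the same nonzero eigenvalues and generalized eigenspaces.

*Step 4: continuation.* List the nonzero eigenvalues of $V(\kappa)$ with algebraic multiplicity. Let $\Sigma$ be the set of pairs $(\kappa,p)$ such that $p$ is a product of five entries of this list.

Locally in $\Omega\times(\mathbb C\setminus\{0\})$, the set $\Sigma$ is the zero set of a monic polynomial in $p$ with holomorphic coefficients. To obtain this polynomial, restrict $V(\kappa)$ to the spectral subspace outside a sufficiently small circle, and take the characteristic polynomial of the fifth exterior power. So $\Sigma$ is an analytic curve.

Call a point *simple* if $p$ is a simple root, that is, if only one choice of five entries gives $p$. Such a choice contains each of its eigenvalues with full multiplicity. It therefore defines a Riesz projector $\Pi$ of rank five, which depends holomorphically on the point.

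Let $\varphi_1,\dots,\varphi_5$ be the functions $1,\eta_1,\eta_2,\eta_3,\eta\cdot\eta$ multiplied by $e^{-\kappa\eta\cdot\eta/2}$. Let $n_1,\dots,n_5$ be the value, first derivatives and Laplacian of $g$ at the origin. For real $\kappa$, these functionals determine $\Pi_{\mathcal H}h$. Put $\Delta=\det[n_i(\Pi\varphi_j)]$.

Step 1 supplies a simple point with $\Delta\ne0$. Let $\Sigma_0$ be the irreducible component of $\Sigma$ through it. The nonsimple points form a proper analytic subset of $\Sigma_0$, so they are discrete. Their complement is a connected Riemann surface, on which $\Delta$ is holomorphic and not identically zero. Hence all but countably many points of $\Sigma_0$ are simple with $\Delta\ne0$.

It remains to show that $\Sigma_0$ has a point above almost every $\kappa$. Define

$$u(\kappa)=\max\{\ln|p|:(\kappa,p)\in\Sigma_0\},\qquad\max\emptyset=-\infty .$$

Given a point of $\Omega$, choose an arbitrarily small $\varepsilon>0$ and a disc around the point above which $\Sigma_0$ avoids $|p|=\varepsilon$. Above this disc, the part of $\Sigma_0$ with $|p|>\varepsilon$ is the zero set of a monic polynomial with holomorphic coefficients. The logarithm of the largest modulus of its roots is subharmonic [16].

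It follows that $\max(u,-n)$ is subharmonic on $\Omega$ for every $n$. So is the decreasing limit $u$, which is not identically $-\infty$. Therefore $\{u=-\infty\}$ has zero capacity [16].

For every real $\kappa\in\Omega$ outside this set and a countable set, we obtain a projector $\Pi$ with $\Delta\ne0$. By Step 3, its range $E$ is a sum of generalized eigenspaces of $e^\Lambda$ in $\mathcal F$. It is therefore invariant under $\Lambda$ and its symmetries. Since $\Delta\ne0$, the map $\Pi_{\mathcal H}:E\to\mathcal H$ is bijective. Countably many domains $\Omega$ cover the positive axis, and this proves Theorem 1. ∎

### B. Damping of the modes

All Taylor coefficients of ${}_1F_1(-s;1;x)$ except the constant term are negative. There is thus a unique $a_*>0$ with

$${}_1F_1(-s;1;a_*^2/2)=0.\tag{13}$$

For $s=1/4$ the series is $1-x/4-3x^2/64-7x^3/768-\cdots$. Its root is $x\approx2.30$, so $a_*\approx2.15$.

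**Theorem 2.** *There is a constant $C$, depending only on $b$, such that for every $k\ge0$, every eigenvalue $\omega$ of $\Lambda$ satisfies*

$$\operatorname{Re}\omega\le-a_*k+C.\tag{14}$$

The proof uses an exponential weight under which free flight is damping. For $a>0$ and real $x$, define

$$\|h\|_{a,r}=\sup_{\xi\in\mathbb C^3,\,|\xi|\le r}|h(\xi)|e^{a\operatorname{Re}\xi_\parallel-|\xi|^2/2},\qquad H_a(x)=\int\big[e^{a(R_-x)_\parallel-|R_-x|^2/2}-1\big]dw_1 .$$

The next two lemmas are proved in Appendix A.

**Lemma 2.** *For $0\le\lambda\le1$,*

$$\|e^{t\Lambda_\lambda}h\|_{a,r}\le\exp\Big[t\Big(-ak+C_a+\sup_{|x|\le r+kt}H_a(x)\Big)\Big]\,\|h\|_{a,r+kt},$$

*where $C_a$ depends only on $a$ and $b$.*

**Lemma 3.** *Let $\psi$ be the angle between $x$ and $e_\parallel$. There is $c_b>0$ such that*

$$H_a(x)=|x|^{2s}\Psi(a\sin\psi)+O(1),\qquad\Psi(a)=-c_b\,{}_1F_1(-s;1;a^2/2).$$

*The error and its derivative in $a$ are bounded uniformly in $x$, for $a$ in bounded sets.*

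*Proof of Theorem 2.* Since $\Psi\le0$ on $[0,a_*]$, Lemma 3 gives $\sup_xH_{a_*}(x)<\infty$. For a polynomial $h$, the norms $\|h\|_{a_*,r}$ are bounded in $r$. Lemma 2 then yields

$$|(e^{t\Lambda}h)(\xi)|\le C(h,\xi)\,e^{(-a_*k+C)t}.$$

Hence the Laplace transform $((z-\Lambda)^{-1}h)(\xi)$ has no pole in $\operatorname{Re}z>-a_*k+C$. The Riesz projector of an eigenvalue in this half-plane would annihilate every polynomial, which is impossible. ∎

## IV. SHORT WAVELENGTH HYDRODYNAMICS

Let $Z_\alpha$ be the rotation by $\alpha$ about $e_\parallel$. The operator

$$S_m=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-im\alpha}T_{Z_\alpha}\,d\alpha$$

commutes with $\Lambda$ and projects on the sector of azimuthal number $m$. Sound and heat modes belong to $m=0$, and shear modes to $m=\pm1$. Let $\gamma_m(k)$ be the smallest value of $-\operatorname{Re}\omega$ among the eigenvalues in sector $m$.

**Theorem 3.** *For each fixed integer $m$, the sector contains eigenvalues for all sufficiently large $k$, and*

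$$\lim_{k\to\infty}\frac{\gamma_m(k)}{k}=a_*.\tag{15}$$

*The damping rate of the slowest mode of $\Lambda$ has the same asymptotics.*

For Maxwell molecules, with the thermal velocity $v_T=\sqrt{2k_BT_0/m}$ used in [3], this rate is approximately $1.52\,v_Tk$.

The proof evaluates the trace at the time

$$t=\tau/k,\qquad\tau=(\ln k)^2 .$$

With this choice every fixed power of $k$ is $e^{o(\tau)}$. Put $F(\alpha)=\operatorname{Tr}(e^{t\Lambda_0}T_{Z_\alpha})$. Appendix B proves the following estimates.

**Lemma 4.** *The function $F$ is nonnegative. Fix $\alpha_0\in(0,1]$ and $B>0$. As $k\to\infty$,*

*(a)* $\displaystyle\int_{|\alpha|\le\alpha_0}F(\alpha)\,d\alpha\ge e^{-a_*\tau-o(\tau)}$;

*(b)* $F(\alpha)\le Ck^{3/s}e^{-B\tau}$ *for* $\alpha_0\le|\alpha|\le\pi$;

*(c)* $|\operatorname{Tr}S_m(e^{t\Lambda_1}-e^{t\Lambda_0})|\le Ce^{-B\tau}$.

*Proof of Theorem 3.* Take $B=a_*+1$ and $\alpha_0=1/(1+|m|)$, so that $\cos m\alpha\ge1/2$ for $|\alpha|\le\alpha_0$. We have

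$$\operatorname{Re}\operatorname{Tr}S_me^{t\Lambda_0}=\frac1{2\pi}\int_{-\pi}^{\pi}F(\alpha)\cos m\alpha\,d\alpha .$$

Since $e^{-\nu t}\to1$, Lemma 4 gives

$$|\operatorname{Tr}S_me^{t\Lambda}|\ge e^{-a_*\tau-o(\tau)}.$$

By Lidskii's theorem [18], this trace is $\sum e^{t\omega}$, summed over the eigenvalues of the sector with multiplicity. So the sector contains eigenvalues. Weyl's inequality bounds the sum of the moduli of the eigenvalues of an operator by its trace norm [18]. With Lemma 1 and (6), it gives

$$\Big|\sum e^{t\omega}\Big|\le e^{-\gamma_m(\tau-1)/k}\,\|e^{\Lambda/k}\|_1\le Ck^{3/s}e^{-\gamma_m(\tau-1)/k}.$$

Thus $\gamma_m/k\le a_*+o(1)$. Theorem 2 supplies the opposite inequality, uniformly over all sectors. ∎

Three consequences hold for any choice of solutions of (10).

*The damping does not saturate.* The eigenvalues of $\mathbf M$ are eigenvalues of $\Lambda$, so they obey (14). In particular, the generalized viscosity of a shear mode satisfies

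$$-\frac{\operatorname{Re}\omega_{\rm sh}}{k^2}\ge\frac{a_*}{k}-\frac{C}{k^2}.$$

At a fixed truncation order $L$ is bounded, and this viscosity is $O(k^{-2})$. Every fixed truncation therefore gives the wrong power of $k$.

*Time scales cease to separate.* The slowest eigenvectors of the sectors $m=0,\dots,5$ are linearly independent, so at least one of them lies outside the five-dimensional manifold $E$. Its distance from $E$ decays at the rate $(a_*+o(1))k$. Every mode inside $E$ decays at a rate of at least $a_*k-C$. So the rate of attraction to $E$ is at most $1+o(1)$ times the slowest relaxation rate on $E$.

*The manifold leaves local equilibrium.* We claim that $\|\delta X\|\to\infty$ as $k\to\infty$. Choose a unit eigenvector $h_k\in E$, with eigenvalue $\omega_k$. For every polynomial $p$,

$$\frac{\omega_k}{k}\langle p,h_k\rangle+\langle Dp,h_k\rangle=\frac1k\langle Lp,h_k\rangle\to0 .$$

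Pass to a subsequence on which $h_k$ converges weakly and $\omega_k/k$ either converges or tends to infinity. In the second case the weak limit is zero. In the first case a nonzero limit would be an eigenvector of $D$, since polynomials are a core for $D$ by Lemma 1. But $D$ is equivalent to multiplication by $-iv_\parallel$, which has no eigenvectors.

Hence $\Pi_{\mathcal H}h_k\to0$, while $\|\delta X\,\Pi_{\mathcal H}h_k\|\to1$, and the claim follows. The return to local Maxwellians proposed in [3] does not occur for the untruncated equation.

## V. CONCLUSIONS

For Maxwell molecules without cutoff, exact hydrodynamic closures exist at almost every wave number, including arbitrarily large ones. In contrast to the BGK model, analytic continuation of the hydrodynamic modes produces true eigenfunctions. The slowest damping rate grows linearly in $k$, with a coefficient fixed by (13) that depends only on the grazing exponent $s$. At short wavelengths the closures are exact, but they are no longer singled out by a separation of time scales.

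Several questions remain open. We have not shown that the exceptional set in Theorem 1 is empty. The continuation may pass through complex wave numbers, and we do not claim that the resulting closure is unique or has real transport coefficients. Nor do we claim that it contains the slowest modes of Theorem 3.

## APPENDIX A: SEMIGROUP AND COLLISION ESTIMATES

*Proof of Lemma 1.* After subtracting a constant we may assume $G\le0$. Then $kD+G$ is dissipative on polynomials. Suppose $g$ is orthogonal to $(1-kD-G)p$ for all polynomials $p$. Write $g_N$ for its homogeneous parts, and take $p=\sum_{n\le N}g_n$. Since $D$ is skew and changes the degree by one, taking real parts gives

$$\|p\|^2\le k\sqrt{N+1}\,\|g_N\|\,\|g_{N+1}\|.$$

The right side tends to zero along a subsequence, because $\sum\|g_N\|\|g_{N+1}\|<\infty$. Thus $g=0$.

The Lumer–Phillips and Trotter–Kato theorems [19] now give generation and strong convergence. They also give the product formula: $e^{t(kD+G)}$ is the strong limit of $(e^{tG/n}e^{tkD/n})^n$. By Hölder's inequality, this product has $p$-norm at most $\|e^{tG/n}\|_{pn}^n=\|e^{tG}\|_p$. Schatten norms are lower semicontinuous under strong limits [18]. ∎

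*Proof of Lemma 2.* The formula for free flight gives

$$\|e^{\tau D}h\|_{a,r}\le e^{-a\tau}\|h\|_{a,r+\tau}.$$

For $|\xi|\le r$ and $x=\operatorname{Re}\xi$, the identity $|\xi|^2=|R_+\xi|^2+|R_-\xi|^2$ gives

$$|h(R_\pm\xi)|e^{ax_\parallel-|\xi|^2/2}\le\|h\|_{a,r}\,e^{a(R_\mp x)_\parallel-|R_\mp x|^2/2}\le e^{a^2/2}\|h\|_{a,r}.\tag{A1}$$

The last bound also holds with $h(0)$ on the left. For $y\le1/2$, Schwarz's lemma applied to $z\mapsto h(zR_-\xi/(2y))$ gives

$$|h(R_-\xi)-h(0)|\le4y\,e^{a|\xi|/2+|\xi|^2/8}\|h\|_{a,r}.$$

By (4) and (5), it follows that $\|Kh\|_{a,r}\le C_a\|h\|_{a,r}$, uniformly in $r$.

Omit from $P$ the rotations with $y\le\varepsilon$. The result is $J_\varepsilon-\nu_\varepsilon$, where $\nu_\varepsilon=w_1(y>\varepsilon)$. Let $H^\varepsilon$ be the supremum over $|x|\le r+kt$ of the correspondingly truncated $H_a$. By (A1), $J_\varepsilon$ has norm at most $\nu_\varepsilon+H^\varepsilon$ on every ball of radius at most $r+kt$.

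For the truncated evolution $h(t')$, put

$$n(t')=e^{(\nu_\varepsilon+ak)t'}\|h(t')\|_{a,r+k(t-t')}.$$

Duhamel's formula gives

$$n(t')\le n(0)+(\nu_\varepsilon+H^\varepsilon+C_a)\int_0^{t'}n(t'')\,dt''.$$

Gronwall's inequality proves the truncated estimate, in which $\nu_\varepsilon$ cancels. As $\varepsilon\to0$, the truncated $H_a$ converges uniformly on bounded sets by (4). The solutions converge in $\mathcal F$ by Lemma 1, and hence in $\|\cdot\|_{a,r}$. ∎

*Proof of Lemma 3.* Both sides are bounded for $|x|\le1$, so let $\rho=|x|\ge1$. Put $r=\rho\sin(\theta/2)$. Then

$$R_-x=\frac{r^2}{\rho^2}\,x+r\sqrt{1-r^2/\rho^2}\;n=rn+O(r^2/\rho),$$

where $n$ runs over the unit circle perpendicular to $x$. With $c=2^{-2s}b_0(0)$, Eq. (3) gives

$$b_1\,d\sigma=c\rho^{2s}r^{-1-2s}[1+O(r/\rho)]\,dr\,dn,\qquad r<\rho\sin(\theta_1/2).\tag{A2}$$

We make three replacements in $H_a$, each with error $O(1)$:

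- Dropping $O(r/\rho)$ in (A2) costs at most $C\rho^{2s-1}\int_0^\rho r^{-2s}dr$, since the bracket in $H_a$ is bounded.
- Replacing $(R_-x)_\parallel$ by $rn_\parallel$ costs at most $C\rho^{2s-1}\int_0^\infty r^{1-2s}e^{|a|r-r^2/2}dr$.
- Extending the range of $r$ to infinity costs at most $C\rho^{2s}\int_{\rho\sin(\theta_1/2)}^\infty r^{-1-2s}dr$.

Integration over $n$ leaves $\rho^{2s}\Psi(a\sin\psi)$, where

$$\Psi(a)=2\pi c\int_0^\infty\frac{I_0(ar)e^{-r^2/2}-1}{r^{1+2s}}\,dr=\pi c\,2^{-s}\sum_{j\ge0}\frac{\Gamma(j-s)}{j!^2}\Big(\frac{a^2}2\Big)^j .$$

This is the stated function, with $c_b=-\pi c\,2^{-s}\Gamma(-s)>0$. The error bounds also hold for bounded complex $a$, so Cauchy's estimate controls the derivative. ∎

## APPENDIX B: TRACE ESTIMATES

### 1. The trace as an average over closed paths

Let $\xi_\alpha$ be the unique fixed point of the real affine contraction $Z_\alpha\Phi$. We show that

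$$F(\alpha)=\mathbb E\,\frac{e^{-Q(\xi_\alpha)/2}}{\det(1-Z_\alpha A)},\qquad\mathbb E\,\frac1{\det(1-Z_\alpha A)}\le\operatorname{Tr}e^{tP}.\tag{B1}$$

The determinants are positive, so (B1) implies $F\ge0$.

For $0<q<1$ the operator $T_{qZ_\alpha}$ is trace class. By (9),

$$\operatorname{Tr}(e^{t\Lambda_0}T_{qZ_\alpha})=\mathbb E\operatorname{Tr}(UT_{qZ_\alpha}).$$

The operator $UT_{qZ_\alpha}$ has the form $h\mapsto e^{l(\xi)}h(A'\xi+p)$, with $l$ affine and $\|A'\|<1$. Its trace is the Gaussian integral of the diagonal of its Fock kernel:

$$\pi^{-3}\int_{\mathbb C^3}e^{-|\zeta|^2+l(\zeta)+\bar\zeta\cdot(A'\zeta+p)}=\frac{e^{l((1-A')^{-1}p)}}{\det(1-A')}.$$

At the fixed point $\xi=qZ_\alpha\Phi(\xi)$, Eq. (7) shows that the numerator is $\exp[-Q/2-(1-q^2)|\Phi|^2/2]\le1$.

For $k=0$ the numerator equals one, and Fatou's lemma as $q\to1$ gives the second statement in (B1). Also $|1-qz|\ge|1-z|/2$ for $|z|\le1$, so $\det(1-qZ_\alpha A)\ge\det(1-Z_\alpha A)/8$. Dominated convergence now gives the first statement.

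### 2. Proof of Lemma 4(a)

We select collision sequences by exponential tilting, and show that each of them admits a closed path of the required weight.

Fix a unit vector $e_\perp$ orthogonal to $e_\parallel$, and define $\rho$ by $\rho^{2s}\Psi'(a_*)=k$. Put $d^0=\rho R_-e_\perp$ and $Q^0=\sum|d_j^0|^2$. Let $\widetilde{\mathbb P}$ be the Poisson law whose intensity is multiplied by $e^{a_*d^0_\parallel-|d^0|^2/2}$. Its density is

$$\frac{d\widetilde{\mathbb P}}{d\mathbb P}=\exp\Big[a_*\sum d^0_{j\parallel}-\tfrac12Q^0-tH_{a_*}(\rho e_\perp)\Big],$$

and the last term is $O(t)$ by Lemma 3.

Under $\widetilde{\mathbb P}$, the mean of $\sum d^0_{j\parallel}$ is $t\,\partial_aH_a(\rho e_\perp)|_{a_*}=\tau+O(t)$. By (A2), its variance and the means of $\sum|d^0_j|$ and $Q^0$ are $O(t\rho^{2s})=O(\tau)$. By (4), the mean of $\sum y_j$ is $O(t)$. For a large constant $C_0$, the inequalities of Chebyshev and Markov therefore give $\widetilde{\mathbb P}(\mathcal G)\ge1/2$, where $\mathcal G$ is the event

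$$\Big|\sum d^0_{j\parallel}-\tau\Big|\le C_0\sqrt\tau,\qquad\sum|d_j^0|\le C_0\tau,\qquad Q^0\le C_0\tau,\qquad\sum y_j\le C_0t .$$

Consequently

$$\mathbb E\big[e^{-Q^0/2}1_{\mathcal G}\big]\ge e^{-a_*\tau-o(\tau)}.\tag{B2}$$

Fix a sequence in $\mathcal G$; the following estimates are uniform on $\mathcal G$. Put $C_1=2C_0+2$, and consider starting points in the rectangle

$$\xi=(1+u)\rho e_\perp+\zeta e_\parallel,\qquad|u|\le\tau^{-1/4},\qquad|\zeta|\le2C_1\tau .$$

Let $\ell=\tau+\sum|d_j|$ be the length of the path. Then

$$|d_j-(1+u)d_j^0|\le y_j(|\zeta|+\ell).$$

Summing gives $\ell\le(1+2C_0)\tau+C_0t(|\zeta|+\ell)$, so $\ell\le C_1\tau$ for large $k$. It follows that $\sum|d_j-(1+u)d^0_j|=O(t\tau)=o(1)$, and that $Q(\xi)\le Q^0+o(\tau)$. Using (7), we obtain

$$\Phi(\xi)_\parallel-\xi_\parallel=-u\tau+O(\sqrt\tau),\qquad\big||\Phi(\xi)|^2-|\xi|^2-2\tau\zeta\big|\le2C_1\tau^2+O(\tau).$$

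Thus $\Phi_\parallel-\xi_\parallel$ has opposite signs on the two sides $u=\pm\tau^{-1/4}$. Likewise $|\Phi|^2-|\xi|^2$ has opposite signs on the two sides $\zeta=\pm2C_1\tau$. By the Poincaré–Miranda theorem, both vanish at some point $\bar\xi$ of the rectangle. A rotation about $e_\parallel$ then takes $\Phi(\bar\xi)$ to $\bar\xi$, so $\bar\xi$ lies on the curve $\alpha\mapsto\xi_\alpha$.

Suppose $|\xi_\alpha-\bar\xi|\le1$. Then $|Z_{-\alpha}\xi_\alpha-\xi_\alpha|=|\Phi(\xi_\alpha)-\xi_\alpha|\le C_1\tau+2$, while $\xi_\alpha$ is at distance at least $\rho/2$ from the axis. Hence $|\alpha|=O(\tau/\rho)$, which is less than $\alpha_0$ for large $k$. In particular the curve leaves the unit ball around $\bar\xi$, so it contains an arc of length at least one inside that ball.

By (8), $\sqrt Q$ is 1-Lipschitz on $\mathbb R^3$. Thus $Q(\xi_\alpha)\le Q^0+o(\tau)$ on the arc. Differentiating the fixed-point equation gives

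$$\Big|\frac{d\xi_\alpha}{d\alpha}\Big|=\big|(1-Z_\alpha A)^{-1}(e_\parallel\times\xi_\alpha)\big|\le\frac{8\rho}{\det(1-Z_\alpha A)},$$

because $|\xi_\alpha|\le2\rho$ and the singular values of $1-Z_\alpha A$ are at most $2$. Therefore, on $\mathcal G$,

$$\int_{|\alpha|\le\alpha_0}\frac{e^{-Q(\xi_\alpha)/2}}{\det(1-Z_\alpha A)}\,d\alpha\ge\frac{e^{-Q^0/2-o(\tau)}}{8\rho}.$$

Since $\ln\rho=o(\tau)$, Eqs. (B1) and (B2) prove (a). ∎

### 3. Proof of Lemma 4(b)

Put $g(R)=\min(k^{1/(4s)}y,\tfrac14\ln k)$. By (4),

$$t\int(e^g-1)\,dw_1\le2tk^{1/4}\int\min(1,k^{1/(4s)}y)\,dw_1\le C\tau k^{-1/4}\to0 .\tag{B3}$$

We claim that for large $k$ and $\alpha_0\le|\alpha|\le\pi$, almost every collision sequence satisfies

$$\tfrac12Q(\xi_\alpha)+\sum g(R_j)\ge B\tau .\tag{B4}$$

Suppose not. Let $r$ be the supremum of $|\xi(t')|$ along the path from $\xi_\alpha$. At most $4B\tau/\ln k$ jumps have $g=\frac14\ln k$. Since $Q<2B\tau$, the Cauchy–Schwarz inequality shows that their total length is $o(\tau)$. For the remaining jumps, $\delta:=\sum y_j\le B\tau k^{-1/(4s)}=o(1)$, and their total length is at most $\delta r$.

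The path returns to its initial parallel coordinate, so $\sum d_{j\parallel}=\tau$. This forces $\tau\le2\delta r$. Hence $r\to\infty$, and the length of the path satisfies $\ell\le4\delta r=o(r)$.

By (7), the time average of $\xi_\parallel$ is $Q/(2\tau)\in[0,B)$. So $|(\xi_\alpha)_\parallel|\le B+\ell=o(r)$, and $\xi_\alpha$ is at distance $(1-o(1))r$ from the axis. But $|Z_{-\alpha}\xi_\alpha-\xi_\alpha|\le\ell=o(r)$, which contradicts $|\alpha|\ge\alpha_0$. This proves (B4).

Let $\mathbb E'$ and $P'$ be defined with $e^gw_1$ in place of $w_1$. Equations (B1), (B3) and (B4) give

$$F(\alpha)\le e^{-B\tau}e^{t\int(e^g-1)dw_1}\,\mathbb E'\frac1{\det(1-Z_\alpha A)}\le2e^{-B\tau}\operatorname{Tr}e^{tP'}.$$

Increasing the kernel lowers every Burnett eigenvalue, so $\operatorname{Tr}e^{tP'}\le\operatorname{Tr}e^{tP}$. By (6), this is at most $Ck^{3/s}$. ∎

### 4. Proof of Lemma 4(c)

Duhamel's formula and cyclicity of the trace give

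$$\operatorname{Tr}S_m(e^{t\Lambda_1}-e^{t\Lambda_0})=t\int_0^1\operatorname{Tr}(S_mKe^{t\Lambda_\lambda})\,d\lambda .\tag{B5}$$

Let $p$ be a normalized Burnett function of degree $N$, and put $r=\sqrt{N+1}$. We have $|p(\xi)|\le|\xi|^N/\sqrt{N!}$, and $x^Ne^{-x^2/2}\le\sqrt{N!}\,e^{-(x-\sqrt N)^2/2}$ for $x\ge0$. Hence

$$\sup_{r'}\|p\|_{B,r'}\le e^{Br+B^2/2}.$$

Homogeneous parts of different degrees are orthogonal on spheres in $\mathbb C^3$. So for any $h\in\mathcal F$,

$$|\langle p,h\rangle|^2\le\frac{(N+2)!}{2r^{2N}}\sup_{|\xi|=r}|h|^2\le C(N+1)^3e^{2Br}\|h\|_{B,r}^2 .$$

Lemma 3 gives $H_B(x)\le C(1+|x|)$, and for large $k$ both $t$ and $t\tau$ are at most one. Lemma 2 therefore yields

$$|\langle p,e^{t\Lambda_\lambda}p\rangle|\le Ce^{C\sqrt{N+1}}e^{-B\tau},$$

with constants independent of $N$, $k$ and $\lambda$. Evaluating the trace in the Burnett basis, we bound (B5) by

$$Ce^{-B\tau}\sum_{N\ge0}(N+2)^2\cos^N(\theta_1/2)\,e^{C\sqrt{N+1}}.$$

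The series converges, which proves (c). ∎
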